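# A Kruskal-type degree bound for fields of rational invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blum-Smith and Derksen proved that the field of rational invariants of a finite group $G$ is generated by polynomials of degree at most $2D_{\rm span}+1$, provided the characteristic does not divide $|G|$. We prove a stronger bound, valid over every field, in terms of the Hilbert functions of generic orbits. The method also proves the conjecture of Blum-Smith, Garcia, Hidalgo and Rodriguez on $\mathbb Z/p$, and gives the exact generation degree for every modular representation of $\mathbb Z/p$. For any $G$, invariants of degree at most three suffice once an orbit spans more than $\frac34|G|$ dimensions, and the constant $\frac34$ is optimal.

## 1. Introduction

Let $G\ne1$ be a finite group and $V$ a faithful finite-dimensional representation over a field $k$. Put $L=k(V)$ and $K=L^G$. The *field Noether number* $\beta_{\rm field}=\beta_{\rm field}(G,V)$ is the least $d$ such that the invariant polynomials of degree $\le d$ generate the field $K$. The *spanning degree* $D_{\rm span}$ is the least $d$ such that $k[V]_{\le d}$ spans $L$ over $K$.

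### Previous results

- Fleischmann, Kemper and Woodcock [FKW, Cor. 2.3] proved $\beta_{\rm field}\le |G|$ over every field.
- Edidin and Katz [EK] proved that invariants of degree $\le3$ separate generic orbits if $k$ is infinite and $V$ contains the regular representation. In characteristic zero this gives $\beta_{\rm field}\le3$.
- Blum-Smith and Derksen [BD, Thm. 1.1] proved
$$\beta_{\rm field}\le 2D_{\rm span}+1\qquad\text{if }\operatorname{char}k\nmid|G|.\tag{1}$$
- Let $G=\mathbb Z/p$, with $p$ an odd prime different from $\operatorname{char}k$, and let $m$ be the number of distinct nontrivial characters in $V_{\bar k}$. Blum-Smith, Garcia, Hidalgo and Rodriguez proved $\beta_{\rm field}\le(p+3)/2$ for $m\ge3$. They conjectured the bound $\lceil p/\lceil m/2\rceil\rceil$ and showed that it would be sharp [BGHR, Conj. 5.1]. The best result I know of is that of Blum-Smith, Crane, Guzman, Menenses and Song-Hurewitz [BCGMS]. They prove the conjecture when the set of characters is closed under inversion and $p$ is sufficiently large in terms of $m$. For large $p$ they also prove a weaker version that allows non-polynomial generators.
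- For $G=\mathbb Z/p$ in characteristic $p$, Reimers and Sezer [RS] constructed field generators of degrees $1,2,3$ and $p$. They observed that $p$ cannot be replaced by a constant.

### New results

For a subgroup $H\le G$, define
$$h_H(a)=\operatorname{rank}_L\,(gf)_{g,f},$$
where $g$ runs over $H$ and $f$ over the monomials of degree $\le a$. This is the affine Hilbert function of a generic $H$-orbit, and $D_{\rm span}$ is the least $a$ with $h_G(a)=|G|$ (see §2). For $H\neq1$ put
$$\kappa(H)=\min\Big\{d_1+\dots+d_s\ :\ s\ge1,\ d_i\in\mathbb Z_{\ge0},\ \sum_{i=1}^s\big(h_H(d_i)-1\big)\ge 2|H|-1\Big\}.$$

**Theorem 1.** *Over every field $k$,*
$$\beta_{\rm field}\ \le\ \max_{1\ne H\le G}\kappa(H)\ \le\ 2D_{\rm span}+1 .$$
*Moreover, $K$ is generated over $k$ by the transfers $\sum_{g\in G}gf$ of the polynomials $f$ of degree at most $\max_H\kappa(H)$.*

So the hypothesis in (1) can be dropped and the bound can be lowered. The following consequences involve only $h_G$.

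**Corollary 2.**

*(a) Over every field, if $h_G(a)+h_G(b)+h_G(c)>2|G|$, then $\beta_{\rm field}\le a+b+c+1$.*

*(b) Over every field, if $h_G(1)>\frac34|G|$, then $\beta_{\rm field}\le3$. This applies whenever some orbit spans a subspace of dimension greater than $\frac34|G|$.*

*(c) If $\operatorname{char}k\nmid|G|$, then $\beta_{\rm field}\le 3|G|/h_G(1)$.*

Inequality (1) is the case $(a,b,c)=(D_{\rm span},D_{\rm span},0)$ of (a). It gives $\beta_{\rm field}\le3$ only when $h_G(1)=|G|$. All three parts of the corollary are sharp (§5).

**Theorem 3** (the conjecture of [BGHR]). *Let $G=\mathbb Z/p$, with $p$ an odd prime different from $\operatorname{char}k$. If $V_{\bar k}$ contains exactly $m$ distinct nontrivial characters, then*
$$\beta_{\rm field}\le\left\lceil\frac{p}{\lceil m/2\rceil}\right\rceil .$$

**Theorem 4.** *Let $G=\mathbb Z/p$ and $\operatorname{char}k=p$. Let $n\ge2$ be the size of the largest Jordan block of a generator of $G$ on $V$. Then*
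$$\beta_{\rm field}=\min\left\{p,\ \left\lceil\frac{2p-1}{n-1}\right\rceil\right\}.$$
*For $n\ge3$, the first inequality of Theorem 1 is an equality.*

### Method

If the transfers of degree $\le d$ do not generate $K$, they fail to distinguish two orbits, which may be infinitely near. The union of these orbits is a scheme of length $2|G|$ that does not impose independent conditions on polynomials of degree $\le d$. A Kneser-type inequality forces its Hilbert function to grow, and this bounds $d$.

The condition defining $\kappa$ is modelled on Kruskal's uniqueness theorem for tensor decompositions, as generalized by Lovitz and Petrov [LP]. We do not use those theorems. Uniqueness alone would not exclude an inseparable extension, which is why we allow nilpotents.

## 2. The Hilbert function of a generic orbit

Since $L/K$ is Galois, the map $c\otimes f\mapsto(c\cdot gf)_{g\in G}$ is an isomorphism $L\otimes_KL\to\prod_{g\in G}L$. Hence $h_G(a)$ is the dimension of the $K$-span of $k[V]_{\le a}$, and $D_{\rm span}=\min\{a:h_G(a)=|G|\}$.

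The rank of a polynomial matrix is the largest rank of its specializations over $\bar k$. So $h_H(1)$ is the largest dimension of the span of an orbit $H\cdot(1,v)$ in $\bar k\oplus V_{\bar k}$. If $\operatorname{char}k\nmid|G|$, Wedderburn's theorem therefore gives
$$h_G(1)=1+\sum_{\chi\neq1}\dim\chi\cdot\min(\dim\chi,\mu_\chi).\tag{2}$$
Here $\chi$ runs over the nontrivial irreducible representations over $\bar k$, and $\mu_\chi$ is the multiplicity of $\chi$ in $V_{\bar k}$.

For $1\ne H\le G$ we have $h_H(0)=1$ and
$$h_H(1)\ge2,\qquad \frac{h_H(a)}{|H|}\ge\frac{h_G(a)}{|G|}.\tag{3}$$
The first inequality holds because $V$ is faithful. For the second, group the rows of the matrix defining $h_G(a)$ by cosets $gH$. Each block is the image of the block for $H$ under the field automorphism $g$, so it has rank $h_H(a)$.

For lower bounds we use the following observation, which holds because $\operatorname{Aut}(L/K)=G$ is finite.

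$(\ast)$ *Invariants fixed by an infinite group of $k$-automorphisms of $L$ cannot generate $K$.*

## 3. A Kneser-type inequality with nilpotents

For subspaces $U,W$ of an algebra, $UW$ denotes the span of the products $uw$. For reduced algebras the next lemma follows from the Kneser theorem of Mirandola and Zémor [MZ, Thm. 3.3]; see also [BL]. The proof adapts the linear Dyson transform of Hou, Leung and Xiang [HLX].

**Lemma 5.** *Let $C\neq0$ be a finite-dimensional commutative algebra over an algebraically closed field $\Omega$, with nilradical $\mathfrak n$. Let $U,W\subseteq C$ be subspaces containing $1$, and let $\overline W$ be the image of $W$ in $C/\mathfrak n$. Suppose that $0$ and $1$ are the only idempotents $e$ with $eUW\subseteq UW$. Then*
$$\dim UW\ge\dim U+\dim\overline W-1.$$

*Proof.* If a subspace of $C$ contains a unit, then its units form a dense Zariski-open subset, and so they span it.

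Fix a unit $w\in W$. Consider pairs $(M,T)$ of subspaces with
$$wU\subseteq M,\quad 1\in T\subseteq w^{-1}W,\quad MT\subseteq UW,\quad \dim M+\dim T=\dim U+\dim W.$$
One such pair is $(wU,w^{-1}W)$. Choose such a pair $(M_w,T_w)$ with $\dim T_w$ minimal. Note that $M_w\subseteq UW$.

For any unit $u\in M_w$, the pair $(M_w+uT_w,\ T_w\cap u^{-1}M_w)$ satisfies the same four conditions. Minimality gives $uT_w\subseteq M_w$. The units of $M_w$ span it, so $T_wM_w\subseteq M_w$.

Suppose that $T_w\subseteq\Omega+\mathfrak n$ for some $w$. Then
$$\dim T_w\le1+\dim(w^{-1}W\cap\mathfrak n)=1+\dim W-\dim\overline W.$$
Hence $\dim UW\ge\dim M_w\ge\dim U+\dim\overline W-1$, as required.

Otherwise each $T_w$ contains an element $t\notin\Omega+\mathfrak n$. Its minimal polynomial has at least two distinct roots, so $\Omega[t]$ contains an idempotent $e_w\ne0,1$. It satisfies $e_wM_w\subseteq M_w$. The algebra $C$ has finitely many idempotents, and the units of $W$ do not lie in a finite union of proper subspaces. So for some $e\ne0,1$, the units $w$ with $e_w=e$ span $W$. Since $wU\subseteq M_w\subseteq UW$, the corresponding $M_w$ have sum $UW$. Thus $eUW\subseteq UW$, a contradiction. ∎

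## 4. The doubled orbit

Write $\operatorname{Tr}=\sum_{g\in G}g$, and let $F_d\subseteq K$ be the field generated over $k$ by $\operatorname{Tr}(k[V]_{\le d})$. **Throughout this section, assume that $d\ge1$ and $F_d\ne K$.**

Choose a field $F$ with $F_d\subseteq F\subsetneq K$ and $[K:F]<\infty$. This is possible because $K$ is finitely generated over $k$. If $K/F_d$ is algebraic, take $F=F_d$. Otherwise take $F=F_d(t_1^2,t_2,\dots,t_s)$ for a transcendence basis $t_1,\dots,t_s$ of $K/F_d$.

Let $\Omega$ be an algebraic closure of $F$. The $\Omega$-algebra $\Omega\otimes_FK$ has finite dimension at least $2$. As a module over itself it has one-dimensional composition factors. It therefore has a quotient algebra $R$ of dimension $2$. Set
$$B=R\otimes_KL .$$
Dimensions in this section are over $\Omega$, so $\dim B=2|G|$.

We regard $\Omega$, $R$ and $L$ as subrings of $B$. Since $K$ spans $R$ over $\Omega$,
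$$F_d\subseteq\Omega,\qquad K\not\subseteq\Omega.\tag{4}$$
The group $G$ acts $R$-linearly on $B$ through $L$, and $B^G=R$.

Let $W_a\subseteq B$ be the $\Omega$-span of $k[V]_{\le a}$. It is $G$-stable and contains $1$, and $W_aW_b=W_{a+b}$. By (4),
$$\operatorname{Tr}(W_d)\subseteq\Omega.\tag{5}$$

**Proposition 6.** *There are a subgroup $1\ne H\le G$ and a nonzero idempotent $e\in B$ with the following properties.*

*(i) $\dim eW_d\le2|H|-1$.*

*(ii) $\dim eW_{i+a}\ge\dim eW_i+h_H(a)-1$ whenever $i,a\ge0$ and $i+a\le d$.*

*(iii) If $\operatorname{char}k\nmid|H|$, then $d<|H|$. If in addition $H=G$, then $e=1$.*

*Proof.* Let $Z$ be the set of $\Omega$-algebra homomorphisms $B\to\Omega$. Then $B$ is a product of local algebras indexed by $Z$. An idempotent $e$ is determined by its support $\{z\in Z:z(e)=1\}$.

A point of $Z$ consists of an $\Omega$-algebra map $R\to\Omega$ and an embedding $L\to\Omega$ that agree on $K$. There are one or two maps $R\to\Omega$. Since $L/K$ is Galois, the points over each of them form one free $G$-orbit. So there are two possibilities:

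- $Z$ consists of two free orbits, and each local factor has dimension $1$;
- $Z$ is one free orbit, and each local factor has dimension $2$.

Call an idempotent $e$ *splitting* if $eW_d\subseteq W_d$. The idempotent $1$ is splitting, and so are products and $G$-translates of splitting idempotents. Choose a nonzero splitting idempotent $e$ of minimal support, and let $H$ be its stabilizer. By minimality, $e\cdot g(e)=0$ for $g\notin H$. By (5),
$$\operatorname{Tr}(eW_d)\subseteq\Omega.\tag{6}$$

(i) If $z$ and $z\circ g$ both lie in the support of $e$, then $e\cdot g(e)\ne0$, so $g\in H$. Thus the support meets each $G$-orbit in at most $|H|$ points. In both cases above, $\dim eB\le2|H|$.

The pairing $(b,b')\mapsto\operatorname{Tr}(bb')$ on the free $R$-module $B$ is perfect, because it is a base change of the trace form of $L/K$. So $\operatorname{Tr}(eB)$ is a nonzero ideal of $R$. Such an ideal cannot lie in $\Omega$, since it would then contain a unit and equal $R$. Now (6) gives $eW_d\ne eB$, which proves (i).

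(ii) We apply Lemma 5 in the algebra $eB$, whose identity is $e$, to $U=eW_i$ and $W=eW_a$. Suppose an idempotent $e'\in eB$ maps $UW=eW_{i+a}$ into itself. Multiplying by $W_{d-i-a}$ gives
$$e'W_d=e'eW_d\subseteq eW_d\subseteq W_d.$$
So $e'\in\{0,e\}$ by minimality, and the lemma applies.

It remains to show that $\dim\overline W\ge h_H(a)$. Take $z$ in the support of $e$. The points $z\circ g$ with $g\in H$ also lie in the support. Evaluating the monomials of degree $\le a$ at these points gives the matrix $(z(gf))_{g,f}$. It has rank $h_H(a)$, because $z|_L$ is a field embedding.

(iii) Suppose $|H|$ is invertible in $k$. Define
$$\theta:L^H\to R,\qquad\theta(f)=\sum_{gH\in G/H}g(ef)=|H|^{-1}\operatorname{Tr}(ef).$$
This map is additive. It is multiplicative because distinct translates of $e$ are orthogonal. By (6), it maps $k[V]^H_{\le d}$ into $\Omega$.

In particular, the nonzero idempotent $\theta(1)$ lies in $\Omega$, so $\theta(1)=1$. If $H=G$, this says that $e=1$. In general it gives $\theta(f)=f$ for $f\in K$. By (4), $\theta^{-1}(\Omega)$ is therefore a proper subfield of $L^H$, and it contains $k[V]^H_{\le d}$. Hence $d<\beta_{\rm field}(H,V)\le|H|$, using [FKW].

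Finally, if $H$ were trivial, the last argument would give $d<1$. So $H\ne1$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Let $d=\max_H\kappa(H)$, which is finite by (3). Suppose $F_d\ne K$, and take $H$ and $e$ from Proposition 6. Choose $d_1,\dots,d_s$ attaining $\kappa(H)$, so that $\sum d_i\le d$. Starting from $\dim eW_0=1$, repeated use of (ii) gives
$$\dim eW_d\ge1+\sum_i\big(h_H(d_i)-1\big)\ge2|H|.$$
This contradicts (i). Hence $F_d=K$.

By (3), $h_H(D_{\rm span})=|H|$ and $h_H(1)\ge2$ for every $H\neq1$. The tuple $(D_{\rm span},D_{\rm span},1)$ therefore shows that $\kappa(H)\le2D_{\rm span}+1$. ∎

**Proof of Corollary 2.** (a) Let $H\ne1$. By (3), $h_H(a)+h_H(b)+h_H(c)\ge2|H|+1$ and $h_H(1)\ge2$. The tuple $(a,b,c,1)$ shows that $\kappa(H)\le a+b+c+1$.

(b) By (3), $h_H(1)>\frac34|H|$. If $|H|\in\{2,3\}$, this forces $h_H(1)=|H|$. If $|H|\ge4$, it gives $3h_H(1)>2|H|+1$. In either case $3(h_H(1)-1)\ge2|H|-1$, so $\kappa(H)\le3$.

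(c) Let $d=\lfloor3|G|/h_G(1)\rfloor\ge3$, and suppose $F_d\ne K$. Take $H$ from Proposition 6 and put $h=h_H(1)$. By (3), $(d+1)h>3|H|$. By (iii), $d+1\le|H|$, so $h>3$. Parts (i) and (ii) give $d(h-1)\le2|H|-2$. Therefore
$$2(d+1)h>6|H|\ge3d(h-1)+6.$$
This rearranges to $(h-3)(d-2)<0$, a contradiction. ∎

**Sharpness.** Let $q\ge3$, let $\chi$ be a faithful complex character of $\mathbb Z/q$, and let $G'$ be any finite group. Take
$$G=\mathbb Z/q\times G',\qquad V=(1\oplus\chi\oplus\chi^{-1})\otimes\mathbb CG'.$$
By (2), $h_G(1)=3|G'|$. Let $\mathbb C^\times$ act on the three summands with weights $0,1,-1$. Each monomial of a $G$-invariant has weight divisible by $q$. So invariants of degree $<q$ are fixed by $\mathbb C^\times$, and $(\ast)$ gives $\beta_{\rm field}\ge q=3|G|/h_G(1)$.

Thus (c) is an equality for all these representations. The case $q=4$ shows that (b) fails at $h_G(1)=\frac34|G|$, for arbitrarily large groups. If $G'=1$ and $q$ is odd, then $h_G(a)=\min(q,2a+1)$. So (a) is an equality whenever $a+b+c=q-1$ and $a,b,c\le(q-1)/2$.

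**Comparison with (1).** The two bounds can differ by a constant factor. For $\{\pm1\}^n$ acting on $\mathbb C^n$ we have $h_G(a)=\sum_{i\le a}\binom ni$. Then (1) gives $2n+1$ and (a) gives $\frac32n+O(\sqrt n)$, although neither is attained in this example.

## 6. Proof of Theorem 3

For a subset $A$ of an abelian group, $iA$ denotes the sumset $A+\dots+A$ with $i$ terms. We use three classical theorems.

- **Cauchy–Davenport.** For nonempty $Y,Y'\subseteq\mathbb Z/p$, we have $|Y+Y'|\ge\min(p,|Y|+|Y'|-1)$.
- **Vosper** [Vo]. If $Y,Y'\subseteq\mathbb Z/p$ have at least two elements each and $|Y+Y'|=|Y|+|Y'|-1\le p-2$, then both are arithmetic progressions.
- **Kemperman** [Ke, Thm. 2.1]. Let $Y,Y'$ be finite subsets of any abelian group, with at least two elements each and $|Y+Y'|=|Y|+|Y'|-1$. Then $Y+Y'$ is an arithmetic progression or contains a coset of a nontrivial subgroup.

The number $\beta_{\rm field}$ is unchanged by extending $k$, and in the present setting by deleting trivial or repeated characters [BGHR, Lemmas 2.1 and 2.12]. So assume that $k=\bar k$ and that $V$ is a sum of $m$ distinct nontrivial characters, with diagonal coordinates $x_1,\dots,x_m$. Identify the character group with $\mathbb Z/p$. Let $A\subseteq\mathbb Z/p$ consist of $0$ and the characters of the $x_i$. Then $h_G(1)=|A|=m+1$.

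Put $r=\lceil m/2\rceil$ and $d=\lceil p/r\rceil$. If $m$ is even, then $dm\ge2p$, so $\kappa(G)\le d$ and Theorem 1 applies. If $m=1$, the claim is $\beta_{\rm field}\le p$, which is clear.

So let $m=2r-1\ge3$. Then $2\le r\le(p-1)/2$, so $r\nmid p$ and
$$d\ge3,\qquad dr\ge p+1,\qquad(d-1)r\le p-1.\tag{7}$$
Suppose for a contradiction that $F_d\ne K$. We use the notation of §4. In Proposition 6 we must have $H=G$, and hence $e=1$.

### Translation to sumsets

Let $\Gamma$ be the image of the group of Laurent monomials in $B^\times/\Omega^\times$, written additively. Taking characters gives a surjection $\pi:\Gamma\to\mathbb Z/p$. Let $\tilde A\subseteq\Gamma$ consist of the classes of $1,x_1,\dots,x_m$. It contains $0$, generates $\Gamma$, and maps bijectively onto $A$. The set $i\tilde A$ consists of the classes of the monomials of degree $\le i$.

Invariant monomials generate $K$, and those of degree $\le d$ lie in $F_d$. So (4) gives
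$$\ker\pi\ne0,\qquad d\tilde A\cap\ker\pi=\{0\}.\tag{8}$$

Each character space of $L$ has dimension $1$ over $K$, so each character space of $B$ has dimension $2$ over $\Omega$. Monomials with distinct classes in $\Gamma$ are not proportional over $\Omega$. Hence
$$f_i:=\dim W_i=\sum_{c\in\mathbb Z/p}\min\big(2,\ |i\tilde A\cap\pi^{-1}(c)|\big)\ \ge\ |iA|.\tag{9}$$
We also have
$$f_{i+1}\ge f_i+m\quad(0\le i<d),\qquad f_i+f_{d-i}\le2p\quad(0\le i\le d).\tag{10}$$
The first inequality is Proposition 6(ii). For the second, if $i\tilde A\cap\pi^{-1}(c)$ and $(d-i)\tilde A\cap\pi^{-1}(-c)$ are both nonempty, then both are singletons by (8). So these two sets always contribute at most $2$ in total to $f_i+f_{d-i}$.

Below, $[a,b]$ denotes an interval of integers.

### Case 1: $A$ is an arithmetic progression

After multiplying $\pi$ by a unit, we may assume that $A$ is the image of $[-a,b]$, where $a+b=m$ and $0\le a<b$. Then $b\ge r$. Let $t_i\in\tilde A$ lie over $i$, so that $t_0=0$. Put $\delta_i=t_{i+1}-t_i$ for $i\in[-a,b-1]$.

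Take $i,i'\in[-a,b-1]$ and put $s=i+i'+1$. Suppose that
$$-s\ \text{ or }\ p-s\ \text{ lies in }\ [-(d-2)a,\ (d-2)b].\tag{11}$$
Then some $y\in(d-2)\tilde A$ has $\pi(y)=-s$. By (8),
$$t_{i+1}+t_{i'}+y=0=t_i+t_{i'+1}+y,$$
so $\delta_i=\delta_{i'}$.

Condition (11) holds for $|s|\le a$, since $d\ge3$. It also holds for $s\in\{m,m+1\}$, since then
$$0\le p-s\le dr-1-m=(d-2)r\le(d-2)b.$$

If $a\ge1$, taking $i'=-1$ and $|i|\le a$ gives $\delta_{-a}=\dots=\delta_a$. This is trivially true if $a=0$. For $a\le i\le b-2$, take $i'=m-1-i\in[a+1,b-1]$. The pairs $(i,i')$ and $(i+1,i')$ have $s=m$ and $s=m+1$, so $\delta_i=\delta_{i'}=\delta_{i+1}$.

Thus all the $\delta_i$ are equal, and $t_i=it_1$ for all $i$. Since $p\le db$, the integer $p$ is a sum of $d$ elements of $[0,b]$. So $pt_1\in d\tilde A\cap\ker\pi=\{0\}$. Hence $\Gamma=\langle t_1\rangle$ has order $p$, contradicting $\ker\pi\ne0$.

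### Case 2: $A$ is not an arithmetic progression

Recall that $|A|=2r$. Induction with the Cauchy–Davenport and Vosper theorems gives $|iA|\ge\min(p-1,2ri)$ for all $i\ge1$.

Put $j=\lceil d/2\rceil\ge2$. By (7), $2r(j-1)\le r(d-1)\le p-1$. So (9) and (10) give
$$f_{j-1}\ge|(j-1)A|\ge2r(j-1),\qquad f_j\ge f_{j-1}+2r-1\ge2rj-1.\tag{12}$$

If $d=2j-1$, then $2p\ge f_{j-1}+f_j\ge2rd-1\ge2p+1$, which is absurd. So $d=2j$, and $p\ge f_j\ge rd-1\ge p$. Equality therefore holds throughout (12), and
$$f_j=p=2rj-1.\tag{13}$$

By Cauchy–Davenport, $jA=(j-1)A+A$ is all of $\mathbb Z/p$. By (9) and (13), $\pi$ then maps $X=j\tilde A$ bijectively onto $\mathbb Z/p$. As $(j-1)\tilde A\subseteq X$, we get $|(j-1)\tilde A|=2r(j-1)$. Hence
$$|(j-1)\tilde A+\tilde A|=p=|(j-1)\tilde A|+|\tilde A|-1,$$
and Kemperman's theorem applies to $X$.

Suppose $X$ contains a coset of a subgroup $Q\ne0$. Then $\pi$ is injective on $Q$, so $|Q|=p$. Since $|X|=p$ and $0\in X$, we get $X=Q$. But $X$ generates $\Gamma$, so $\Gamma=Q$, contradicting (8).

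Therefore $X$ is an arithmetic progression containing $0$. Write $X=\{iu:i\in[-a,b]\}$ with $a,b\ge0$ and $a+b=p-1$. The element $u$ generates $\Gamma$, so by (8) its order is at least $2p$, possibly infinite. The elements $\pm pu$ are nonzero and lie in $\ker\pi$, so they are not in $X+X=d\tilde A$. This forces $2a<p$ and $2b<p$. Hence $a=b=q$, where $q=(p-1)/2$.

Write $\tilde A=\{iu:i\in A'\}$ with $A'\subseteq[-q,q]$. We claim that the integer sumsets satisfy $iA'\subseteq[-q,q]$ for $1\le i\le j$. Assume this for some $i<j$. An element $y\in(i+1)A'$ lies in $[-2q,2q]$ and has $yu\in X$. The map $y\mapsto yu$ is injective on $[-2q,2q]$, which has $2p-1$ elements. So $y\in[-q,q]$, proving the claim.

Since $j\tilde A=X$, it follows that $jA'=[-q,q]$. Thus $q=j\max A'$ is divisible by $j$. By (13), $q+1=rj$ is also divisible by $j$. This contradicts $j\ge2$ and completes the proof. ∎

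## 7. Proof of Theorem 4

We may assume that $k=\bar k$ [BGHR, Lemma 2.1].

**Upper bound.** The orbit of a cyclic vector of the largest Jordan block spans $n$ dimensions, so $h_G(1)\ge n$. Theorem 1 gives
$$\beta_{\rm field}\le\kappa(G)\le\left\lceil\frac{2p-1}{n-1}\right\rceil.\tag{14}$$
Also $\beta_{\rm field}\le p$ by [FKW].

**Lower bound.** We compare $G=(\mathbb F_p,+)$ with the infinite group $\mathbb G_a=(k,+)$. Comparing modular invariants of $\mathbb Z/p$ with classical unipotent invariants is a standard idea; see [We]. Let $t\in\mathbb G_a$ act on $E=k^2$ by $u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}$.

**Lemma 7.** *For $0\le s\le2p-2$, we have $(E^{\otimes s})^G=(E^{\otimes s})^{\mathbb G_a}$.*

*Proof.* Let $J_i$ be the unipotent Jordan block of size $i$, with $J_0=0$. In characteristic zero, $J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}$ for all $i\ge1$. In characteristic $p$ this holds for $1\le i<p$, while $J_2\otimes J_p\cong J_p\oplus J_p$ (see [CW, Ch. 7]).

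Let $b_s$ be the number of Jordan blocks of $J_2^{\otimes s}$, which is the dimension of its fixed space. Let $a_s$ be the number of blocks of size $1$. In either characteristic, $b_0=1$ and $b_{s+1}=2b_s-a_s$.

The number $a_s$ counts walks from $1$ to $1$ with $s$ steps $\pm1$. The walks stay in the positive integers in characteristic zero, and in $[1,p-1]$ in characteristic $p$. A walk from $1$ to $p$ and back has at least $2p-2$ steps. So $a_s$ is the same in both characteristics for $s\le2p-3$, and $b_s$ is the same for $s\le2p-2$.

The condition that $u(t)^{\otimes s}w=w$ identically in $t$ is a linear system in $w$ with integer coefficients. Over $\mathbb Q$ it is equivalent to $u(1)^{\otimes s}w=w$, since a polynomial vanishing at all integers is zero. Its solution space over $\mathbb Q$ thus has dimension $b_s$. Reduction modulo $p$ cannot lower this dimension. Hence
$$\dim(E^{\otimes s})^{\mathbb G_a}\ge b_s=\dim(E^{\otimes s})^G.$$
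The lemma follows because $G\subseteq\mathbb G_a$. ∎

For $1\le i\le p$, the $\mathbb G_a$-module $\operatorname{Sym}^{i-1}E$ restricts to $J_i$ on $G$. It is a direct summand of $E^{\otimes(i-1)}$, because $(i-1)!$ is invertible. Using a Jordan decomposition, extend the action of $G$ on $V^*$ to $\mathbb G_a$ in this way. The extended action is faithful, since $n\ge2$.

Let $a<p$ satisfy $a(n-1)\le2p-2$. Then $k[V]_a=\operatorname{Sym}^aV^*$ is a $\mathbb G_a$-summand of $(V^*)^{\otimes a}$. It is therefore a summand of a direct sum of modules $E^{\otimes s}$ with $s\le2p-2$. By Lemma 7, every $G$-invariant of degree $a$ is fixed by $\mathbb G_a$.

This covers every degree below $\min\{p,\lceil(2p-1)/(n-1)\rceil\}$, so $(\ast)$ gives the lower bound. For $n\ge3$ the minimum equals its second term, so equality holds throughout (14). ∎

**Remark.** The bound $2D_{\rm span}+1$ remains sharp in the modular case. For $n=3$, some orbit is parametrized by $t\in\mathbb F_p$ so that $1,t,\binom t2$ are restrictions of linear forms. Polynomials of degree $\le(p-1)/2$ then restrict to all functions on this orbit, so $D_{\rm span}\le(p-1)/2$. Theorems 1 and 4 give $\beta_{\rm field}=p=2D_{\rm span}+1$.
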